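\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{algorithm}[equation]{Algorithm}

\newcommand{\kk}{\mathbf k}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pa}{\mathbb P(\mathbf a)}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathbf R}
\newcommand{\Tate}{\mathbf T}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title{Weighted Tate resolutions via Nakayama's Lemma}
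\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of Brown and Erman's theorem that sheaf cohomology on a weighted projective stack can be read from a minimal free resolution over an exterior algebra. The proof maps the Tate resolution to a \v Cech complex and compares the two by descending induction on degree.
\end{abstract}
\maketitle

\section{Introduction}

We give a short, self-contained proof of the theorem behind Brown and Erman's algorithm for sheaf cohomology on a weighted projective stack $\Pa$ \cite[Theorem 3.9]{BE25}. The theorem concerns the following construction. Take a finitely generated graded module $M$ with associated sheaf $\F$, truncate it in a degree $r>\reg(M)$, and apply the Bernstein-Gel'fand-Gel'fand (BGG) functor $\RR$. This gives a differential module over an exterior algebra $E$. If $\e\colon F\to\RR(M_{\ge r})$ is a minimal free flag resolution, then $\Tate(\F)=\cone(\e)$ is the \defi{Tate resolution}. The theorem asserts that $\Tate(\F)$ is minimal, that it depends only on $\F$, and that its socle is $\bigoplus_{i,j}H^i(\Pa,\F(j))$.

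Over $\PP^n$, this is due to Eisenbud-Fl\o ystad-Schreyer \cite[Theorem 4.1]{EFS}, who use their theory of the linear part of a complex. Coand\u a \cite{Coanda} found another proof in that case, by comparing homotopy classes of maps over $E$ with morphisms in the derived category of $\PP^n$. Both proofs resolve an ordinary $E$-module, whereas for general weights $\RR(M_{\ge r})$ need not be quasi-isomorphic to its homology \cite[Example 4.3]{BE25}. Brown and Erman's proof for general weights has four ingredients:
\begin{enumerate}
\item A second construction of the Tate resolution, by a noncommutative Fourier-Mukai transform whose output is made minimal by homological perturbation \cite[Theorem 3.3]{BETate}.
\item The identification of that object with the cone of a resolution of $\RR(M')$, where $M'$ is the saturation of $M$ \cite[Theorem 3.7]{BETate}.
\item A passage from resolutions of $\RR(M')$ to resolutions of $\RR(M_{\ge r})$, using the regularity of truncations and the uniqueness of minimal free flag resolutions.
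\item Local duality, to show that $\RR(M')$ has finitely generated homology.
\end{enumerate}
Their recent paper \cite{BEKoszul} extends the theory to an equivalence of categories for projective toric stacks, by way of a BGG correspondence for unbounded complexes.

Our proof uses none of these ingredients, and no equivalence of categories. Let $C$ be the \v Cech complex of $M$. The differential module $\RR(C)$ is exact, and its socle is $C$. Exactness lets us extend the inclusion of $\RR(M_{\ge r})$, one generator at a time, to a map
\[
\varphi\colon \Tate(\F)\longrightarrow\RR(C).
\]
Serre vanishing says that $\varphi$ is a quasi-isomorphism on socles in large degrees. Since the source and target are exact and free, a form of Nakayama's Lemma (Lemma~\ref{lem:nak}) carries this down to every degree. Minimality of $\Tate(\F)$ then follows because $C^0$ contains no nonzero boundaries. Independence of choices follows from a second use of the same lemma.

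The object $\RR(C)$ comes from Brown and Erman's work: it is the \v Cech model of their Fourier-Mukai transform, and it appears in this form in \cite[(1.3)]{BEKoszul}. The tools in \S\ref{sec:DM} are also of a standard kind. Our contribution is to apply Nakayama's Lemma to the map $\varphi$, which makes it unnecessary to construct a minimal model of $\RR(C)$ or to analyze its differential.

\subsection*{Overview of the paper}
Section~\ref{sec:DM} contains two lemmas on differential modules and recalls how to build resolutions. The main theorem is Theorem~\ref{thm:tate}, which we prove in \S\ref{sec:tate} from these lemmas and textbook commutative algebra. Section~\ref{sec:alg} is not needed for that proof. There we derive a version of the sheaf cohomology algorithm, and we correct the finite model of $\RR(M_{\ge r})$ used in \cite{BE25}.

\subsection*{Notation}
We work over any field $\kk$. The ring $S=\kk[x_0,\dots,x_n]$ is graded by $\deg(x_i)=a_i\ge1$, and we put $\m=(x_0,\dots,x_n)$ and $a=\sum a_i$. The algebra $E=\bigwedge_\kk(e_0,\dots,e_n)$ is bigraded by $\deg(e_i)=(-a_i;-1)$, and $\n=(e_0,\dots,e_n)$. The free module $\omega_E=E(-a;-n-1)$ has its socle in bidegree $(0;0)$. All $E$-modules are bigraded right modules, not necessarily finitely generated. The word \emph{degree} refers to the first entry of a bidegree, and $D_d$ means $\bigoplus_tD_{(d;t)}$.

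\section{Differential $E$-modules}\label{sec:DM}

We use the conventions of \cite[\S2]{BE25}. Thus a \defi{differential $E$-module} $D$ carries an $E$-linear map $\del$ of bidegree $(0;-1)$ with $\del^2=0$, so that each $D_d$ is a complex of vector spaces. For a morphism $\e\colon F\to D$, we have
\[
\cone(\e)=D\oplus F(0;-1),\qquad \del(y,z)=(\del y+\e z,\,-\del z).
\]
We call $D$ \defi{minimal} if $\del D\subseteq D\n$. A \defi{free flag} is a differential module $F=\bigoplus_sF^{(s)}$ in which the $F^{(s)}$ are free, vanish for $s\ll0$, and satisfy $\del F^{(s)}\subseteq\bigoplus_{s'<s}F^{(s')}$. A \defi{minimal free flag resolution} of $D$ is a quasi-isomorphism to $D$ from a minimal free flag.

Our first lemma is the usual lifting property of flags (cf.\ \cite[Proposition 3.11(5)]{BEKoszul}), together with two consequences.

\begin{lemma}\label{lem:lift}
Let $F$ be a free flag and $X$ an exact differential $E$-module.
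\begin{enumerate}
\item Every morphism $g\colon F\to X$ equals $\del h+h\del$ for some $E$-linear map $h$ of bidegree $(0;1)$.
\item Given a morphism $\e\colon F\to D$, every morphism $u\colon D\to X$ extends to $\cone(\e)$.
\item If $F$ is minimal and $H(F)_d=0$ for $d>b$, then $F_d=0$ for $d>b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), define $h$ on $F^{(s)}$ by induction on $s$. If $y$ belongs to a homogeneous basis of $F^{(s)}$, then $gy-h\del y$ is already defined and is a cycle; let $hy$ be a homogeneous preimage of it under $\del$. For (2), write $u\e=\del h+h\del$ and send $(y,z)$ to $uy+hz$. For (3), note that $\bigoplus_{d\le b}F_d$ is a differential submodule of $F$ with exact, minimal quotient $Q$. Applying (1) to the projection $F\to Q$ gives $Q\subseteq\del Q+h(\del F)\subseteq Q\n$. As $\n$ is nilpotent, $Q=0$.
\end{proof}

Write $\soc(D)=\underline{\Hom}_E(\kk,D)=\{y\in D: y\n=0\}$, which is a subcomplex of $D$. When $D$ is free, multiplication gives natural isomorphisms of complexes
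\begin{equation}\label{eqn:layers}
(D/D\n)\otimes_\kk(\n^p/\n^{p+1})\cong D\n^p/D\n^{p+1}\qquad(0\le p\le n+1).
\end{equation}
The case $p=n+1$ reads $(D/D\n)(a;n+1)\cong\soc(D)$. In particular, a free differential module is minimal if and only if $\del$ vanishes on its socle.

\begin{lemma}\label{lem:nak}
Let $\varphi\colon D\to D'$ be a morphism of exact, free differential $E$-modules. If $\soc(\varphi)$ is a quasi-isomorphism in all sufficiently large degrees, then it is a quasi-isomorphism. If in addition $D$ and $D'$ are minimal, then $\varphi$ is an isomorphism.
\end{lemma}

\begin{proof}
The module $G=\cone(\varphi)$ is exact and free, and $\overline G=G/G\n$ is a twist of $\soc(G)=\cone(\soc\varphi)$. So $\overline G_d$ is exact for $d\gg0$, and we must prove this for all $d$. Suppose it holds in all degrees greater than $d$. Since $\n$ lives in negative degrees, \eqref{eqn:layers} gives $(G\n)_d$ a finite filtration whose quotients are sums of shifts of complexes $\overline G_{d'}$ with $d'>d$. Hence $(G\n)_d$ is exact. Since $G_d$ is exact, so is $\overline G_d=G_d/(G\n)_d$, which completes the induction.

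If $D$ and $D'$ are minimal, then their socles have zero differential, so $\soc(\varphi)$ is bijective. By \eqref{eqn:layers}, $\varphi$ is bijective on each quotient of the finite $\n$-adic filtration, and is therefore bijective.
\end{proof}

For completeness, we recall why resolutions exist; cf.\ \cite[Algorithm 2.11]{BBG}.

\begin{algorithm}\label{alg:res}
Let $D$ be a differential $E$-module with $H(D)_d=0$ for $d>b$. Begin with $F=0$ and the zero map $\e\colon F\to D$. For $d=b,b-1,\dots$ in turn, do the following.
\begin{enumerate}
\item Choose homogeneous cycles $(y_\lambda,z_\lambda)$ representing a $\kk$-basis of $H(\cone(\e))_d$.
\item Adjoin to $F$ free generators $g_\lambda$ of the same bidegrees, with $\e g_\lambda=y_\lambda$ and $\del g_\lambda=-z_\lambda$.
\end{enumerate}
In degrees $\ge d$, this step enlarges the cone only by the $\kk$-span of the $(0,g_\lambda)$, and $\del(0,g_\lambda)=(y_\lambda,z_\lambda)$. So the cone becomes exact in degrees $\ge d$. All earlier generators have degree greater than $d$, so $z_\lambda\in F\n$. The union of all the steps is thus a minimal free flag resolution of $D$.
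\end{algorithm}

\section{Tate resolutions on weighted projective stacks}\label{sec:tate}

\subsection{The BGG functor}
For any graded $S$-module $N$, place $N_d$ in bidegree $(d;0)$ and set
\[
\RR(N)=N\otimes_\kk\omega_E,\qquad \del(y\otimes w)=\sum_{i=0}^nx_iy\otimes e_iw.
\]
This is a free differential $E$-module whose socle is $N$, with zero differential. We may identify $\omega_E$ with $\bigwedge_\kk(\xi_0,\dots,\xi_n)$, where $\deg(\xi_i)=(a_i;1)$ and left multiplication by $e_i$ is contraction. Then $\RR(N)$ is the Koszul complex of $x_0,\dots,x_n$ on $N$. Exterior multiplication by $\xi_i$ is a null-homotopy for $x_i$, so
\begin{equation}\label{eqn:koszul}
\m\cdot H(\RR(N))=0.
\end{equation}

\subsection{The \v Cech complex}
Let $M$ be a finitely generated graded $S$-module, and let $\F$ be its sheaf on $\Pa=[(\mathbb A^{n+1}\setminus\{0\})/\mathbb G_m]$. The \v Cech complex $(C,\delta)$ has terms
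\[
C^p=\bigoplus_{i_0<\dots<i_p}M[(x_{i_0}\cdots x_{i_p})^{-1}]\qquad(0\le p\le n),
\]
and $H^i(C)_j=H^i(\Pa,\F(j))$. In particular, the saturation $M'=\bigoplus_jH^0(\Pa,\F(j))$ is the submodule $\ker(\delta)$ of $C^0$. We have the usual comparison with local cohomology: there are isomorphisms $H^i(C)\cong H^{i+1}_\m(M)$ for $i\ge1$ and an exact sequence
\begin{equation}\label{eqn:local}
0\to H^0_\m(M)\to M\to M'\to H^1_\m(M)\to0.
\end{equation}
Serre's finiteness and vanishing theorems say that each $H^i_\m(M)_j$ is finite dimensional, and is zero for $j\gg0$ \cite[Proposition 15.1.5]{BS}. The \defi{regularity} of $M$ is $\reg(M)=\sup\{i+j: H^i_\m(M)_j\ne0\}$.

Place $C^p_d$ in bidegree $(d;-p)$, and let $\RR(C)=\bigoplus_pC^p\otimes_\kk\omega_E$, with differential $\delta\otimes1+(-1)^p\del$ on the $p$th summand. Then
\begin{equation}\label{eqn:RC}
\RR(C)\text{ is free and exact, and }\soc(\RR(C))=(C,\delta).
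\end{equation}
Only exactness needs comment. Some variable acts invertibly on each summand of $C^p$, so $\RR(C^p)$ is exact by \eqref{eqn:koszul}, and $\RR(C)$ has a finite filtration whose quotients are shifts of the $\RR(C^p)$.

\subsection{The main theorem}
The following is \cite[Theorem 3.9]{BE25}, stated for arbitrary minimal free flag resolutions. When $H^0_\m(M)=0$ we allow every $r$, including $r=\reg(M)$; compare \cite[Remark 2.9]{BEPos}.

\begin{thm}[Brown-Erman]\label{thm:tate}
Let $M$, $\F$ and $M'$ be as above, and let $r\in\Z$. Assume that $r>\reg(M)$ or that $H^0_\m(M)=0$.
\begin{enumerate}
\item Both $\RR(M')$ and $\RR(M_{\ge r})$ have finitely generated homology.
\end{enumerate}
Let $\e\colon F\to\RR(M_{\ge r})$ and $\e'\colon F'\to\RR(M')$ be minimal free flag resolutions, which exist by~(1) and Algorithm~\ref{alg:res}, and put $\Tate(\F)=\cone(\e)$.
\begin{enumerate}\setcounter{enumi}{1}
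\item The differential $E$-modules $\cone(\e)$ and $\cone(\e')$ are isomorphic. Hence, up to isomorphism, $\Tate(\F)$ is independent of $M$, $r$ and $\e$.
\item $\Tate(\F)$ is minimal.
\item $\underline{\Hom}_E(\kk,\Tate(\F))_{(j;-i)}\cong H^i(\Pa,\F(j))$ for all $i,j\in\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Either hypothesis gives $H^0_\m(M)_{\ge r}=0$, so \eqref{eqn:local} embeds $M_{\ge r}$ in $M'$. Let $N$ be either $M_{\ge r}$ or $M'$. Then $N\subseteq M'\subseteq C^0$, each $N_d$ is finite dimensional, and $N_d=M'_d=M_d$ for $d\gg0$.

We begin with (1). The complex $\RR(N)_d$ involves only $N_{d-a},\dots,N_d$. It is therefore finite dimensional, and we need only show that it is exact for $|d|\gg0$. For $d\gg0$ it equals $\RR(M)_d$, which is exact because $H(\RR(M))$ is a finitely generated $S$-module killed by $\m$. For $d\ll0$, use homogeneous prime avoidance to choose a form $f$ of degree $c>0$ lying in no associated prime of $M$ other than $\m$. Then $f$ is a nonzerodivisor on $C^0$, and hence on $N$. Each of the sequences
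\[
\dim N_d\ge\dim N_{d-c}\ge\dim N_{d-2c}\ge\cdots\qquad(0\le d<c)
\]
stabilizes, so $f\colon N_{d-c}\to N_d$ is bijective for $d\ll0$. Thus $f\colon\RR(N)_{d-c}\to\RR(N)_d$ is an isomorphism of complexes for $d\ll0$. It is zero on homology by \eqref{eqn:koszul}, so these complexes are exact.

We next prove (3) and (4), for both cones at once. Let $G\to\RR(N)$ be the given resolution, and let $T$ be its cone, which is exact and free. We have
\[
\soc(T)=N\oplus\soc(G)(0;-1),
\]
and the second summand vanishes in large degrees by (1) and Lemma~\ref{lem:lift}(3). By \eqref{eqn:RC} and Lemma~\ref{lem:lift}(2), the inclusion $\RR(N)\to\RR(C)$ extends to a morphism $\varphi\colon T\to\RR(C)$. In degree $d\gg0$, the map $\soc(\varphi)$ is the inclusion $N_d\to C_d$, a quasi-isomorphism by Serre vanishing. Lemma~\ref{lem:nak} now gives
\begin{equation}\label{eqn:main}
H(\soc T)_{(j;-i)}\cong H^i(C)_j=H^i(\Pa,\F(j))\qquad\text{for all }i,j.
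\end{equation}
Since $G$ is minimal, every boundary of $\soc(T)$ lies in $N$. But the chain map $\soc(\varphi)$ embeds $N$ in $C^0$, which contains no nonzero boundary of $C$. So $\soc(T)$ has zero differential. This proves that $T$ is minimal, and it turns \eqref{eqn:main} into (4).

Finally, we prove (2). As $\cone(\e')$ is exact, Lemma~\ref{lem:lift}(2) extends the inclusion $\RR(M_{\ge r})\subseteq\RR(M')\subseteq\cone(\e')$ to a morphism $\cone(\e)\to\cone(\e')$. On socles in degree $d\gg0$, this is the identity of $M'_d$. Both cones are exact, free and minimal, so the morphism is an isomorphism by Lemma~\ref{lem:nak}.
\end{proof}

We also recover \cite[Corollary 3.13]{BE25}. Write $h^i(\F(j))=\dim_\kk H^i(\Pa,\F(j))$.

\begin{cor}\label{cor:coh}
Suppose that $r>\reg(M)$, or that $r=\reg(M)$ and $H^0_\m(M)=0$. Let $F$ be a minimal free flag resolution of $\RR(M_{\ge r})$. Then $\soc(F)_j=0$ for $j\ge r$, and
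\[
h^i(\F(j))=\begin{cases}
\dim_\kk M_j,& j\ge r,\ i=0;\\
0,& j\ge r,\ i>0;\\
\dim_\kk\soc(F)_{(j;-i-1)},& j<r.
\end{cases}
\]
\end{cor}

\begin{proof}
For $j\ge r$, all the groups $H^p_\m(M)_j$ vanish, which gives the first two cases. The remaining claims follow by comparing dimensions in Theorem~\ref{thm:tate}(4), since $\soc(\Tate(\F))=M_{\ge r}\oplus\soc(F)(0;-1)$.
\end{proof}

\section{The algorithm}\label{sec:alg}

To compute with Corollary~\ref{cor:coh}, we replace $\RR(M_{\ge r})$ by a finite dimensional submodule. Let $r$ be as in that corollary, put $\sigma=a-n-1$, and call $d-t$ the \defi{level} of the bidegree $(d;t)$. The differential raises level by one, and multiplication by $e_i$ never raises it. So the elements of $\RR(M_{\ge r})$ of level less than $r+\sigma$, together with the cycles of level $r+\sigma$, span a differential submodule $P$. Since $\omega_E$ lives in nonnegative levels, $P$ is finite dimensional and is computed from $M_r,\dots,M_{r+\sigma+1}$. Over $\PP^n$, it is the kernel that is resolved in \cite[\S4]{EFS}.

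As in \cite[\S3]{BEPos}, bounds on the generators of a resolution give bounds on homology.

\begin{cor}\label{cor:finite}
The inclusion $P\subseteq\RR(M_{\ge r})$ is a quasi-isomorphism, and $H(P)_d=0$ for $d\ge r+a$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:coh}, each generator of $F$ has bidegree $(j+a;n-i)$, where $j<r$ and $h^i(\F(j))\ne0$. These conditions force $i+j+1\le r$: this is clear if $i=0$, and it follows from $r\ge\reg(M)$ if $i>0$. The generator thus has degree less than $r+a$ and level $i+j+1+\sigma\le r+\sigma$. The same bounds hold for all of $F$, and hence for $H(\RR(M_{\ge r}))$. By construction, $H(P)$ is the part of $H(\RR(M_{\ge r}))$ of level at most $r+\sigma$.
\end{proof}

Corollaries~\ref{cor:coh} and~\ref{cor:finite} justify the following variant of \cite[Algorithm 4.13]{BE25}.

\begin{algorithm}
Given $M$ and integers $i\ge0$ and $j$, compute $h^i(\F(j))$ as follows.
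\begin{enumerate}
\item Choose $r$ as in Corollary~\ref{cor:coh}. If $j\ge r$, return the value given there.
\item Otherwise, form $P$ and run $r-j$ steps of Algorithm~\ref{alg:res} on it, with $b=r+a-1$.
\item Return the number of generators of bidegree $(j+a;n-i)$ adjoined in the last step.
\end{enumerate}
\end{algorithm}

In place of $P$, \cite[Lemma 4.10]{BE25} uses $L+\del L$, where $L=\bigoplus_{d=r}^{r+\sigma+1}M_d\otimes_\kk\omega_E$. We have changed the model because the inclusion of $L+\del L$ in $\RR(M_{\ge r})$ need not be injective on homology. This has no bearing on Theorem~\ref{thm:tate}.

\begin{example}
Take weights $(1,1,3)$, so that $\sigma=2$, and let $M$ be the cokernel of the injective map
\[
A=\begin{pmatrix}
x_0&x_1&0&0&0\\
0&x_0&x_1&0&0\\
0&0&x_0&x_1&0\\
0&0&0&x_0&x_1\\
x_2&0&0&0&0
\end{pmatrix}\colon S(-1)^5\longrightarrow S^4\oplus S(2).
\]
The only nonzero local cohomology of $S$ is $H^3_\m(S)$, which lives in degrees $\le-5$, so $\reg(M)\le-2$. Take $r=-1$; then $L$ involves $M_{-1},\dots,M_2$. The module
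\[
(0:_Mx_2)(-3)\cong\Tor_1^S(M,S/(x_2))\cong\ker(A\bmod x_2)
\]
is generated by $(x_1^4,-x_0x_1^3,x_0^2x_1^2,-x_0^3x_1,x_0^4)$, in degree $5$. So $x_2$ is injective on $M_1$ and kills some nonzero $u\in M_2$.

The cycle $z=u\otimes\xi_2\in L$ has bidegree $(5;1)$. It is a boundary in $\RR(M_{\ge-1})$, because $\RR(M_{\ge-1})_5=\RR(M)_5$ and $\Tor_1^S(M,\kk)_5=0$. On the other hand, an element of $L_{(5;2)}$ has the form $y=y_0\otimes\xi_0\xi_2+y_1\otimes\xi_1\xi_2$ with $y_0,y_1\in M_1$. If $\del y=z$, then the coefficients of $\xi_0$ and $\xi_1$ give $x_2y_0=x_2y_1=0$, so $y=0$, a contradiction. Thus $z$ is not a boundary in $L+\del L$.
\end{example}

\end{document}
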